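# A short proof of finiteness for moduli spaces of connected sums of 3-manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a connected sum of compact orientable irreducible 3-manifolds, each with non-empty boundary. We give a short proof that $B\mathrm{Diff}_\partial(M)$ is weakly equivalent to a finite CW complex. This implies Nariman's homological finiteness theorem. The proof uses only the spheres that separate two fixed boundary points. One open-cover argument shows that these spheres form a contractible semi-simplicial space with finitely many non-empty levels.

## 1. Introduction

Let $\mathrm{Diff}_\partial(M)$ be the group of diffeomorphisms of $M$ fixing $\partial M$ pointwise, with the $C^\infty$ topology. Requiring them to be the identity near $\partial M$ gives a weakly equivalent group, by uniqueness of collars. Call a space *finite* if it is weakly equivalent to a finite CW complex.

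**Theorem.** *Let $M=P_1\#\cdots\#P_n$, where $n\ge1$ and each $P_i$ is a compact, connected, oriented, irreducible 3-manifold with non-empty boundary. Then $B\mathrm{Diff}_\partial(M)$ is finite.*

*In particular, it is strongly homologically finite: if $L$ is a module over its fundamental group that is finitely generated as an abelian group, then the groups $H_k(B\mathrm{Diff}_\partial(M);L)$ are finitely generated and vanish for large $k$.*

The second statement follows from the first, because the cellular chain complex of a finite model is a finite sum of copies of $L$.

### Previous results

Kontsevich conjectured finiteness for compact 3-manifolds with non-empty boundary [Ki, Problem 3.48]. Hatcher and McCullough [HM] proved the irreducible case. It is the base of the induction in all the proofs discussed here, including ours.

The homological statement above, with no $P_i$ a ball, is the main theorem of Nariman [N1]. His proof passes to discrete homeomorphism groups by the theorems of Cerf and Mather–Thurston. It treats parallel spheres by iterated bar constructions and Kupers' form of the Weiss fibre sequence.

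Boyd, Bregman and Steinebrunner [BBS1] proved the conjecture for all compact connected orientable 3-manifolds with non-empty boundary. Much of their paper is needed only for closed summands. The part relevant here proves that the topological poset of all non-parallel sphere systems cutting $M$ into punctured irreducible pieces is contractible. That proof passes through several intermediate semi-simplicial spaces and uses a contractibility result of Nariman. Their sequel [BBS2] builds on the same theorem to construct a prime decomposition fibre sequence, indexed by a category of graphs.

### What is new

The Theorem is a special case of [BBS1], and we do not treat closed summands. The contribution is the proof, which has two simplifications.

1. **We use only the spheres separating two fixed boundary points.** Disjoint spheres of this kind are linearly ordered, and one integer detects which are parallel. The action on non-parallel systems therefore involves no category of graphs, no pieces that are punctured 3-spheres, and no requirement that a system decompose $M$ completely.

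2. **We restore the topology and remove parallel spheres in one step.** The discrete complex of these spheres is contractible by elementary surgery. We cover both it and the topologised space of non-parallel systems by contractible pieces indexed by the same poset. The two are therefore weakly equivalent (Proposition 4).

No result of [N1], [N2], [BBS1] or [BBS2] is used.

Several ideas are borrowed. Acting on a space of spheres and inducting on $n$ is the strategy of [N1] and [BBS1]. Lemma 1 is the uniqueness argument for prime decompositions [Mi], in the form given in [H3]. Lemma 2 is a standard innermost-disc argument; compare [H2] and [N2, Lemma 4.3]. Ordering surfaces that separate two ends is familiar from Kakimizu's complex [Ka], and [N1] orders parallel spheres in this way. The use of framed configurations in Section 5 is in the spirit of [H4] and [BBS2].

## 2. Results used

We work with compactly generated spaces. We write $\simeq$ for weak equivalence, $X/\!\!/G$ for homotopy orbits, and $\|X\|$ for the realisation of a semi-simplicial space.

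**(T1)** [HM, Main Theorem] The Theorem holds for $n=1$.

**(T2)** The inclusion $SO(3)\to\mathrm{Diff}^+(S^2)$ is a weak equivalence [S]. The space of smooth unparametrised 2-spheres in $\mathbb R^3$ is weakly contractible. This is one form of the Smale conjecture [H1].

**(T3)** [DI, Corollary 1.4 of the arXiv version] Let $\mathcal U$ be an open cover of a space $Z$ such that every finite intersection of members is a union of members. Order $\mathcal U$ by inclusion. Then $\operatorname{hocolim}_{U\in\mathcal U}U\to Z$ is a weak equivalence.

**(T4)** (Isotopy extension [P], [C].) Let $X$ be the space of embeddings of a compact manifold into the interior of a manifold, or the space of closed submanifolds of that interior. Let $G$ be a diffeomorphism group containing all diffeomorphisms compactly supported in the interior. Then each orbit map $g\mapsto gx$ has a section over a neighbourhood of $x$ in $X$. For any action with this property, equivariant maps to $X$ are fibre bundles, and $X/\!\!/G\simeq\coprod BG_x$, with one stabiliser for each orbit.

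**(T5)** Realisations, homotopy colimits and homotopy orbits preserve levelwise weak equivalences; see [ERW, Theorem 2.2] and [DI, Appendix A]. Finite spaces are closed under finite disjoint unions, finite products and homotopy pushouts. By induction over cells, a fibration with finite base and finite fibres has finite total space. By induction over skeleta, $\|X\|$ is finite if every $X_p$ is finite and $X_p=\emptyset$ for large $p$.

We also use four textbook facts:

- A smooth 2-sphere in $\mathbb R^3$ bounds a ball (Alexander's theorem).
- Spaces of collars are contractible.
- Spaces of disjointly embedded codimension-zero discs are weakly equivalent to framed configuration spaces, by taking derivatives at the centres.
- Two tuples of disjoint embeddings of $D^3$ in the interior of a connected oriented 3-manifold, with matching orientations, differ by a diffeomorphism fixing the boundary (the disc theorem).

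## 3. Spheres and walls

Fix $M$ as in the Theorem, with $n\ge2$. All spheres are smooth submanifolds of $\operatorname{int}M$. A *system* is a finite set of disjoint spheres, which we identify with its union. For a system $\Sigma$, let $M_\Sigma$ be the result of cutting $M$ along $\Sigma$ and capping the new boundary spheres with balls. Thus $\partial M_\Sigma=\partial M=\bigsqcup\partial P_i$.

For $A\subset\{1,\dots,n\}$, let $P_A$ be the oriented connected sum of the $P_i$ with $i\in A$, and put $P_\emptyset=S^3$. It is well defined up to diffeomorphism *rel boundary*, meaning equal to the identity on the boundary.

**Surgery.** Let $T$ be a sphere transverse to a system $\Sigma$, and let $D\subset\Sigma$ be a disc with $D\cap T=\partial D$. Take a thin one-sided collar of $T$ and attach a thin 2-handle along $D$. The result is a three-holed 3-sphere $Q$ with $\partial Q=T\sqcup T'\sqcup T''$. We can choose $Q$ in any given neighbourhood of $T\cup D$, and so that $T'\cup T''$ meets $\Sigma$ transversely in one circle fewer than $T$ does.

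**Lemma 1.** *Every sphere separates $M$. For every system $\Sigma$, each component of $M_\Sigma$ is diffeomorphic rel boundary to some $P_A$.*

*Proof.* Call a system $\Theta$ *complete* if its dual graph is a tree and $M_\Theta$ is diffeomorphic rel boundary to the disjoint union of $P_1,\dots,P_n$ and some 3-spheres. The spheres defining the connected sum form a complete system. Two moves preserve completeness.

- *Adding a disjoint sphere.* It bounds a ball in $M_\Theta$, so this splits off a 3-sphere.
- *Deleting a sphere adjacent to a piece that is a punctured 3-sphere.* This forms a connected sum with $S^3$.

Take a complete $\Theta$ transverse to $\Sigma$. If they meet, choose an innermost disc $D\subset\Sigma$, so that $D\cap\Theta=\partial D\subset T$ for some $T\in\Theta$. Surger $T$ along $D$, add $T'$ and $T''$ to $\Theta$, and then delete $T$, which is now adjacent to $Q$. The new system is complete and meets $\Sigma$ in fewer circles.

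We may therefore assume that $\Theta$ misses $\Sigma$. Then $\Theta\cup\Sigma$ is complete. So the spheres of $\Sigma$ separate, and each component of $M_\Sigma$ is a connected sum of components of $M_{\Theta\cup\Sigma}$. ∎

Fix points $a\in\partial P_1$ and $b\in\partial P_n$. A **wall** is a sphere separating $a$ from $b$. Walls exist because $n\geq 2$. The **rank** of a wall is the number of components of $\partial M$ on the same side as $a$.

In the dual tree of a system of walls, every edge separates the vertex containing $a$ from the vertex containing $b$. So the tree is a path, and the system is a *chain* $S_0<\dots<S_p$, ordered from $a$ to $b$. Ranks weakly increase along a chain. The region between two disjoint walls of equal rank misses $\partial M$, so it caps off to $S^3$ by Lemma 1. Hence

$$\text{two disjoint walls of equal rank cobound a copy of } S^2\times[0,1]. \tag{1}$$

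Define two semi-simplicial spaces, whose face maps forget a wall:

- $K_p$ is the **discrete** set of all chains $S_0<\dots<S_p$.
- $Y_p$ is the space of chains $S_0<\dots<S_p$ of **strictly increasing rank**, with the $C^\infty$ topology.

For an open set $V\subset\operatorname{int}M$, let $K_p(V)\subset K_p$ and $Y_p(V)\subset Y_p$ be the open subsets of chains contained in $V$. Then $\|K(V)\|$ is the simplicial complex whose simplices are the non-empty systems of walls in $V$.

**Lemma 2.** *If $V$ contains a wall, then $\|K(V)\|$ is contractible.*

*Proof.* Let $F$ be a finite set of walls in $V$, and let $\langle F\rangle$ be the full subcomplex they span. It suffices to show that the inclusion $\langle F\rangle\to\|K(V)\|$ is null-homotopic. Choose a wall $S\subset V$ transverse to every member of $F$. We induct on
$$m(F)=\sum_{T\in F}\#\pi_0(T\cap S).$$
If $m(F)=0$, then $\langle F\rangle$ lies in the star of $S$.

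Otherwise, consider all discs in $S$ bounded by a circle of $T\cap S$ for some $T\in F$. Choose one, $D$, that is minimal under inclusion, and let $T$ be the corresponding wall. By minimality, $D\cap T=\partial D$. Moreover, $D$ misses every member of $F$ that is disjoint from $T$. Indeed, such a member misses $\partial D$, so if it met $D$, one of its circles would bound a smaller disc.

Surger $T$ along $D$, with $Q$ so thin that it lies in $V$ and misses every member of $F$ disjoint from $T$. A generic path from $a$ to $b$ crosses $\partial Q$ an even number of times and $T$ an odd number of times. So one of the two new spheres, say $T'$, is a wall.

For every simplex $\tau$ of $\langle F\rangle$ containing $T$, the set $\tau\cup\{T'\}$ is a simplex of $\|K(V)\|$. Moving the vertex $T$ linearly to $T'$ therefore homotopes the inclusion into $\langle F'\rangle$, where $F'=(F\setminus\{T\})\cup\{T'\}$. Since $m(F')<m(F)$, we are done by induction. ∎

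## 4. Contractibility of $\|Y\|$

A **neck** is an orientation-preserving embedding $c\colon S^2\times[-1,1]\to\operatorname{int}M$ whose *core* $c(S^2\times\{0\})$ is a wall, with $c(S^2\times\{-1\})$ on the side of $a$. The open set $c(S^2\times(-1,1))$ is called a **sleeve**.

**Lemma 3.** *Let $W$ be a sleeve. All walls in $W$ have the same rank, which we call the rank of $W$. The region between two disjoint walls in $W$ lies in $W$. The space $Y_0(W)$ is weakly contractible.*

*Proof.* Identify $W$ with $\mathbb R^3\setminus\{0\}$. A sphere not enclosing $0$ bounds a ball in $W$, so it is not a wall. Two disjoint spheres enclosing $0$ are nested. They cobound a compact region in $W$, and so divide $\partial M$ in the same way. Compare any sphere enclosing $0$, and also the core, with a very small round sphere about $0$. This shows that the walls in $W$ are exactly the spheres enclosing $0$, and proves the first two claims.

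Now consider the space of pairs $(S,x)$, where $S\subset\mathbb R^3$ is a sphere enclosing the point $x$. By translation it is homeomorphic to $Y_0(W)\times\mathbb R^3$. By (T4) it is a bundle of open balls over the space of all spheres in $\mathbb R^3$. So it is weakly contractible by (T2). ∎

**Proposition 4.** *The space $\|Y\|$ is weakly contractible.*

*Proof.* Let $\mathcal O$ be the set of non-empty unions of disjoint sleeves of distinct ranks, ordered by inclusion of subsets of $M$. We show that $\|K\|$ and $\|Y\|$ are both weakly equivalent to its classifying space $|\mathcal O|$. This suffices, because $\|K\|$ is contractible by Lemma 2.

*(a) For $U\in\mathcal O$, both $\|K(U)\|$ and $\|Y(U)\|$ are weakly contractible.*

The first is Lemma 2. For the second, let $W_0,\dots,W_k$ be the sleeves of $U$ in order of rank. Then
$$Y_p(U)=\coprod_{0\le i_0<\dots<i_p\le k}Y_0(W_{i_0})\times\dots\times Y_0(W_{i_p}).$$
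By Lemma 3, collapsing each summand to a point is a levelwise weak equivalence. Hence $\|Y(U)\|\simeq\Delta^k$.

*(b) Every chain $\sigma$ lies in a member of $\mathcal O$. If it lies in two members $U$ and $U'$, then it lies in a member contained in $U\cap U'$.*

For each rank occurring in $\sigma$, take the closed region from the first wall of that rank to the last. These regions are disjoint, and by (1) each is a single wall or a copy of $S^2\times[0,1]$. So their union $\bar\sigma$ has arbitrarily small neighbourhoods belonging to $\mathcal O$.

If $\sigma\subset U\in\mathcal O$, then walls of $\sigma$ of equal rank lie in the same sleeve of $U$. Hence $\bar\sigma\subset U$ by Lemma 3. The same holds for $U'$, and (b) follows.

Now let $Z$ be either $K$ or $Y$. By (b), the sets $Z_p(U)$ form an open cover of $Z_p$ satisfying the hypothesis of (T3). If $Z_p(U)$ is non-empty, then $U$ is the union of the chains in $Z_p(U)$. So the non-empty sets $Z_p(U)$ are ordered by inclusion exactly as their indices are. The empty ones contribute nothing to a homotopy colimit. Therefore
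$$\operatorname*{hocolim}_{U\in\mathcal O}Z_p(U)\longrightarrow Z_p$$
is a weak equivalence for every $p$. These maps commute with face maps, and realisation commutes with homotopy colimits. Using (a), we get
$$\|Z\|\simeq\operatorname*{hocolim}_{U\in\mathcal O}\|Z(U)\|\simeq|\mathcal O|. \qquad ∎$$

## 5. Proof of the Theorem

We induct on $n$. The case $n=1$ is (T1), so let $n\ge2$. The group $G=\mathrm{Diff}_\partial(M)$ preserves walls, their order and their ranks, so it acts on $Y$. By Proposition 4,
$$BG\simeq\|Y\|/\!\!/G\cong\|Y_\bullet/\!\!/G\|.$$
There are only finitely many ranks, so $Y_p$ is empty for large $p$. By (T5) it remains to show that each $Y_p/\!\!/G$ is finite. Fix $p$ and put $R=SO(3)^{p+1}$.

**Step 1: replace walls by necks.** Let $\widetilde Y_p$ be the space of tuples $c=(c_0,\dots,c_p)$ of disjoint necks whose cores, in this order, form a point of $Y_p$. The group $R$ acts by rotating the $S^2$ coordinate of each neck, and this commutes with the action of $G$.

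By contractibility of spaces of collars, each fibre of $\widetilde Y_p\to Y_p$ is weakly equivalent to $\mathrm{Diff}^+(S^2)^{p+1}$, via restriction to the cores. So by (T2) the inclusion of any $R$-orbit in its fibre is a weak equivalence. The map $\widetilde Y_p/\!\!/R\to Y_p$ is a bundle by (T4), and we have just seen that its fibres are weakly contractible. Applying (T4) again gives
$$Y_p/\!\!/G\simeq\widetilde Y_p/\!\!/(G\times R)\simeq\coprod_{\text{orbits}}BH_c, \tag{2}$$
where
$$H_c=\{(g,\rho)\in G\times R:\ g\circ c_i=c_i\circ(\rho_i\times\mathrm{id})\text{ for all }i\}.$$

**Step 2: there are finitely many orbits.** Let $c\in\widetilde Y_p$ have cores $\sigma$. Construct a model $N=N(c)$ of $M_\sigma$ by adding $2p+2$ points to $M\setminus\sigma$. The new points are the centres of discs $e_i^\pm\colon D^3\to N$, which serve as charts and are defined by
$$e_i^\pm(tx)=c_i(x,\pm t),\qquad x\in S^2,\quad 0<t\le1. \tag{3}$$
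Number the components $N_0,\dots,N_{p+1}$ from $a$ to $b$. Then $e_i^-$ lands in $N_i$ and $e_i^+$ lands in $N_{i+1}$.

By Lemma 1, $N_j$ is diffeomorphic rel boundary to $P_{A_j}$, for an ordered partition $(A_0,\dots,A_{p+1})$ of $\{1,\dots,n\}$. Every $A_j$ is non-empty, because the end pieces contain $a$ and $b$ and the ranks strictly increase. Consequently
$$1\le|A_j|<n\quad\text{for all }j. \tag{4}$$

Suppose $c'$ gives the same ordered partition. Then there is a diffeomorphism $f\colon N(c)\to N(c')$ rel boundary. It preserves orientation, since every component has boundary. By the disc theorem we may assume that $f$ carries each parametrised disc $e_i^\pm$ to the corresponding disc for $c'$. By (3), $f$ then equals $c_i'\circ c_i^{-1}$ on the $i$-th neck minus its core. So it extends over the cores to an element of $G$ taking $c$ to $c'$. There are finitely many ordered partitions, so (2) has finitely many terms.

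**Step 3: each $BH_c$ is finite.** Put
$$\Gamma=\mathrm{Diff}_\partial(N)=\prod_j\mathrm{Diff}_\partial(N_j).$$
By (4) and the induction hypothesis, $B\Gamma$ is finite.

Let $E$ be the space of tuples of $2p+2$ disjoint embeddings $D^3\to\operatorname{int}N$, each with the same target component and orientation as the corresponding member of $e=(e_i^\pm)$. The group $\Gamma$ acts transitively on $E$ by the disc theorem. Let the $i$-th factor of $R$ act by rotating both discs with index $i$. The stabiliser of $e$ in $\Gamma\times R$ is
$$\{(\gamma,\rho)\in\Gamma\times R:\ \gamma\circ e_i^\pm=e_i^\pm\circ\rho_i\text{ for all }i\text{ and both signs}\}.$$

This topological group is isomorphic to $H_c$. Indeed, by (3), an element of either group is the same as an element $\rho\in R$ together with a diffeomorphism of $M\setminus\sigma$ that fixes $\partial M$ and rotates both halves of the $i$-th neck by $\rho_i$. So (T4) gives $BH_c\simeq E/\!\!/(\Gamma\times R)$, and hence a homotopy fibre sequence
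$$E/\!\!/R\longrightarrow BH_c\longrightarrow B\Gamma. \tag{5}$$

Taking derivatives at the centres gives an $R$-equivariant weak equivalence from $E$ to a framed configuration space. That space is a principal $GL_3^+(\mathbb R)^{2p+2}$-bundle over
$$C=\operatorname{int}N_0\times\prod_{j=1}^{p}\mathrm{Conf}_2(\operatorname{int}N_j)\times\operatorname{int}N_{p+1},$$
where $\mathrm{Conf}_2$ denotes ordered pairs of distinct points. The group $R$ acts freely on its fibres. Hence $E/\!\!/R$ is weakly equivalent to a bundle over $C$ with fibre
$$\big((GL_3^+(\mathbb R)\times GL_3^+(\mathbb R))/SO(3)\big)^{p+1}\simeq SO(3)^{p+1}.$$

The space $\mathrm{Conf}_2(\operatorname{int}N_j)$ fibres over $\operatorname{int}N_j$ with fibre $\operatorname{int}N_j$ minus a point. Both of these are interiors of compact manifolds, so they are finite. By (T5), $C$ is finite, and so is $E/\!\!/R$. Then (5) shows that $BH_c$ is finite.

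By (2) and Steps 2 and 3, each $Y_p/\!\!/G$ is finite. Hence $BG$ is finite. ∎

## References

[BBS1] R. Boyd, C. Bregman, J. Steinebrunner, *Moduli spaces of 3-manifolds with boundary are finite*, arXiv:2404.12748.

[BBS2] R. Boyd, C. Bregman, J. Steinebrunner, *The prime decomposition fibre sequence for moduli spaces of reducible 3-manifolds*, arXiv:2604.02099.

[C] J. Cerf, *Topologie de certains espaces de plongements*, Bull. Soc. Math. France 89 (1961), 227–380.

[DI] D. Dugger, D. Isaksen, *Topological hypercovers and $\mathbb A^1$-realizations*, Math. Z. 246 (2004), 667–689. Preprint version: *Hypercovers in topology*, arXiv:math/0111287.

[ERW] J. Ebert, O. Randal-Williams, *Semisimplicial spaces*, Algebr. Geom. Topol. 19 (2019), 2099–2150.

[H1] A. Hatcher, *A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$*, Ann. of Math. 117 (1983), 553–607.

[H2] A. Hatcher, *Homological stability for automorphism groups of free groups*, Comment. Math. Helv. 70 (1995), 39–62.

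[H3] A. Hatcher, *Notes on basic 3-manifold topology*, lecture notes, §1.1.

[H4] A. Hatcher, *Diffeomorphism groups of reducible 3-manifolds*, unfinished draft.

[HM] A. Hatcher, D. McCullough, *Finiteness of classifying spaces of relative diffeomorphism groups of 3-manifolds*, Geom. Topol. 1 (1997), 91–109.

[Ka] O. Kakimizu, *Finding disjoint incompressible spanning surfaces for a link*, Hiroshima Math. J. 22 (1992), 225–236.

[Ki] R. Kirby (ed.), *Problems in low-dimensional topology*, in Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

[Mi] J. Milnor, *A unique decomposition theorem for 3-manifolds*, Amer. J. Math. 84 (1962), 1–7.

[N1] S. Nariman, *On the finiteness of the classifying space of diffeomorphisms of reducible three manifolds*, arXiv:2104.12338.

[N2] S. Nariman, *A local to global argument on low dimensional manifolds*, Trans. Amer. Math. Soc. 373 (2020), 1307–1342.

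[P] R. Palais, *Local triviality of the restriction map for embeddings*, Comment. Math. Helv. 34 (1960), 305–312.

[S] S. Smale, *Diffeomorphisms of the 2-sphere*, Proc. Amer. Math. Soc. 10 (1959), 621–626.
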